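\documentclass{article}
\usepackage{latexsym,amssymb}

\title{A short proof of Robinson's bounds for complex linear groups and permutation groups with restricted composition factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the following exponential form of Jordan's theorem, which is due to G.R. Robinson.

\medskip
\noindent {\bf Theorem:} \emph{Suppose that a property ${\bf P}$ of finite groups passes to subgroups and to quotient groups. Then exactly one of these alternatives holds:}

\medskip
\noindent i) \emph{${\bf P}$ holds for all finite groups.}

\medskip
\noindent ii) \emph{For some constant $c$ and all $n$, each finite subgroup of ${\rm GL}(n,\mathbb{C})$ satisfying ${\bf P}$ has an Abelian normal subgroup of index at most $c^{n-1}$.}

\medskip
The Classification of the Finite Simple Groups is still used, but our proof of this theorem needs no information about the character degrees of simple groups: a commutator estimate in the unitary group takes its place. We also prove Robinson's more precise theorem, on properties which pass to normal subgroups and quotient groups, with all its explicit constants. For these we do use the known minimal degrees, and the infinite families of Lie type are dealt with together by comparison with the symplectic groups.
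\end{abstract}

\section{Introduction, terminology, and statement of results}

All groups other than ${\rm GL}(n,\mathbb{C})$, ${\rm SL}(n,\mathbb{C})$, ${\rm PGL}(n,\mathbb{C})$ and $\mathbb{C}^{\times}$ are finite, and properties of groups depend only on isomorphism type. As in [15], a property is \emph{hereditary} if it passes to subgroups and quotient groups, and \emph{normally hereditary} if it passes to normal subgroups and quotient groups. A normally hereditary property therefore passes to composition factors. We ignore the property which no group has, so our properties all hold for the trivial group ${\rm Alt}_{2}$.

\medskip
Given a normally hereditary property ${\bf Q}$, let $\alpha({\bf Q})$, $\beta({\bf Q})$, $\gamma({\bf Q})$ be the least elements of $[1,\infty]$ for which the following hold for all $n \geq 2$ and all groups $G$ with property ${\bf Q}$. Here $F(G)$ is the Fitting subgroup.

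\medskip
If $G \leq {\rm GL}(n,\mathbb{C})$, then $[G:F(G)] \leq \alpha({\bf Q})^{n-1}$.

\medskip
If $G \leq {\rm Sym}_{n}$, then $|G| \leq \beta({\bf Q})^{n-1}$.

\medskip
If $G \leq {\rm GL}(n,\mathbb{C})$, then $[G:A] \leq \gamma({\bf Q})^{n-1}$ for some Abelian $A \lhd G$.

\medskip
\noindent The case $n=1$ is trivial. Abelian normal subgroups lie in $F(G)$, so $\alpha({\bf Q}) \leq \gamma({\bf Q})$. Our purpose is to reprove the two main theorems of [15]. The first contains the theorem in the abstract.

\medskip
\noindent {\bf Theorem 1.1:} \emph{Let ${\bf P}$ be hereditary. If some group fails to have ${\bf P}$, then $\alpha({\bf P})$, $\beta({\bf P})$ and $\gamma({\bf P})$ are finite. Otherwise all three are infinite.}

\medskip
\noindent {\bf Theorem 1.2:} \emph{Let ${\bf Q}$ be normally hereditary. If infinitely many alternating groups have ${\bf Q}$, then $\alpha({\bf Q})$, $\beta({\bf Q})$ and $\gamma({\bf Q})$ are infinite. Otherwise all three are finite. In that case, with $m$ maximal such that ${\rm Alt}_{m}$ has ${\bf Q}$:}

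\medskip
\noindent i) \emph{For $m \leq 151$, each of the three is at most $60$.}

\medskip
\noindent ii) \emph{For $m > 151$, each of the three lies between $(m!/2)^{\frac{1}{m-1}}$ and $(m!)^{\frac{1}{m-2}}$.}

\medskip
Theorem 1.1 follows from the first two assertions of Theorem 1.2 and the following observation, exactly as in [15].

\medskip
\noindent {\bf Lemma 1.3:} \emph{A hereditary property which fails for some group $H$ holds for only finitely many alternating groups.}

\medskip
\noindent {\bf Proof:} $H$ embeds in ${\rm Sym}_{|H|}$, and hence in ${\rm Alt}_{k}$ for all $k \geq |H|+2$. $\Box$

\section{Earlier work, and a description of the proof}

Robinson's theorems answered questions of Etingof (see [6]). They refine the post-classification forms of Jordan's theorem due to Weisfeiler [17] and Collins [3,4]. For permutation groups, bounds of this kind go back to Babai, Cameron and P\'alfy [1], and Mar\'oti [13] has a sharper one. Recently Jezernik [10] has obtained a polynomial bound, modulo scalars, for primitive linear groups without large alternating sections. None of these results is used here.

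\medskip
The proof in [15] studies a minimal counterexample to a bound for $\alpha({\bf Q})$. It calls on an optimization of four functions of two variables, the $2$-generation of simple groups, the lists of finite linear groups of degrees $2$ and $3$, and Mar\'oti's results on primitive permutation groups. The argument then has to be adapted to $\gamma({\bf Q})$, and the groups of Lie type are examined family by family. Our proof differs in three ways.

\medskip
First, we bound a normal subgroup of an arbitrary primitive linear group (Lemma 7.1), and we count automorphisms of a component as automorphisms of the matrix algebra which it spans. No small configurations are then left over, and one binomial inequality settles the affine, symplectic and tensor product cases. A single induction gives $\beta({\bf Q})$ and $\gamma({\bf Q})$, and hence $\alpha({\bf Q})$.

\medskip
Second, finiteness of the constants needs no character degrees. A $p$-subgroup of a simple subgroup of ${\rm PGL}(d,\mathbb{C})$ has order at most $26^{d-1}$, for elementary reasons, and a group of Lie type is bounded by a fixed power of the order of a Sylow subgroup (Section 5). A reader who wants only Theorem 1.1 and the qualitative part of Theorem 1.2 can omit Lemma 3.2 and Section 6.

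\medskip
Third, for the explicit constants, we use the Landazuri--Seitz bounds (as does [15]) through one uniform consequence, which then has to be tested at just three points.

\medskip
Several ingredients are borrowed. The reduction through systems of imprimitivity, components and groups of symplectic type is classical, and underlies [3,4,15,17]. From [15] we take the ideas of treating permutation groups and linear groups together, and of splitting off the centralizer of a minimal non-central normal subgroup. Our invariant $\rho(S)$ is a variant of the maximum projective ratio defined there. Lemma 5.2 combines the commutator argument of Bieberbach and Frobenius (see [8, Chapter 14] and [14]) with Blichfeldt's method of bounding Sylow subgroups [2]. We do not pursue the improvements for particular properties ${\bf Q}$ which are also discussed in [15].

\section{Lower bounds from the alternating groups}

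\noindent {\bf Proposition 3.1:} \emph{If $k \geq 5$ and ${\rm Alt}_{k}$ has ${\bf Q}$, then $\alpha({\bf Q})$, $\beta({\bf Q})$ and $\gamma({\bf Q})$ are at least $(k!/2)^{\frac{1}{k-1}}$. This quantity tends to infinity with $k$.}

\medskip
\noindent {\bf Proof:} We have ${\rm Alt}_{k} \leq {\rm Sym}_{k} \leq {\rm GL}(k,\mathbb{C})$, $F({\rm Alt}_{k}) = 1$ and $k! \geq (k/e)^{k}$. $\Box$

\medskip
Put $c_{m} = 60$ for $m \leq 151$, and $c_{m} = (m!)^{\frac{1}{m-2}}$ for $m > 151$.

\medskip
\noindent {\bf Lemma 3.2:} \emph{We have $c_{m} \geq 60$ for all $m$, and $k! \leq c_{m}^{k-2}$ for $5 \leq k \leq m$.}

\medskip
\noindent {\bf Proof:} Let $u_{k} = (k!)^{\frac{1}{k-2}}$ for $k \geq 5$. Since $k! \leq 24k^{k-4}$, we have $u_{k} < k$. Hence $u_{k+1}^{k-1} = (k+1)u_{k}^{k-2} > u_{k}^{k-1}$, and the sequence increases. Finally $u_{151} < 60 < u_{152}$, because $151! < 8.7 \times 10^{264} < 60^{149}$ and $152! > 10^{267} > 60^{150}$. $\Box$

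\section{The affine and symplectic cases}

\noindent {\bf Lemma 4.1:} a) \emph{For $p$ prime and $k \geq 1$, we have $p^{2k^{2}+3k} \leq 32^{p^{k}-1}$.}

\medskip
\noindent b) \emph{For integers $d \geq 2$, $t \geq 1$ and real $c \geq 2$, we have $t!\,c^{t(d-1)} \leq c^{d^{t}-1}$.}

\medskip
\noindent {\bf Proof:} Expanding $(1+(d-1))^{t}$ gives
$$d^{t}-1 \geq (d-1)\left(t + \frac{t(t-1)}{2}\right).$$
Part b) follows, since $t! \leq 2^{t(t-1)/2}$. Taking $(d,t) = (p,k)$ and using $2^{p-1} \geq p$, we get $32^{p^{k}-1} \geq p^{5k(k+1)/2} \geq p^{2k^{2}+3k}$. $\Box$

\medskip
\noindent {\bf Corollary 4.2:} a) \emph{A primitive subgroup $G$ of ${\rm Sym}_{n}$ with a non-trivial Abelian normal subgroup has order at most $32^{n-1}$.}

\medskip
\noindent b) \emph{Let $M$ have a faithful irreducible character $\chi$ of degree $e > 1$, and let $M/Z(M)$ be an elementary Abelian $p$-group. Then at most $32^{e-1}$ automorphisms of $M$ fix $Z(M)$ elementwise.}

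\medskip
\noindent {\bf Proof:} a) Here $n = p^{k}$ for a prime $p$, and $G \leq {\rm AGL}(k,p)$. Thus $|G| \leq p^{k^{2}+k}$, and Lemma 4.1 a) applies.

\medskip
\noindent b) The centre $Z(M)$ is cyclic, so commutation defines a non-degenerate alternating form on the $\mathbb{F}_{p}$-space $M/Z(M)$. Write $[M:Z(M)] = p^{2k}$. Each non-central $x$ is conjugate to $xz$ for some non-trivial $z \in Z(M)$, so $\chi(x) = 0$. From $\langle \chi,\chi \rangle = 1$ we get $e = p^{k}$.

The automorphisms in question preserve the form. Those which act trivially on $M/Z(M)$ correspond to homomorphisms from $M/Z(M)$ to $Z(M)$, and there are $p^{2k}$ of these. The total is therefore at most $p^{2k}|{\rm Sp}(2k,p)| \leq p^{2k^{2}+3k}$, and Lemma 4.1 a) applies again. $\Box$

\section{An invariant of simple groups, bounded without character degrees}

\noindent {\bf Definition 5.1:} Let $S$ be a non-Abelian simple group. We write $d(S)$ for the least $d$ such that $S$ embeds in ${\rm PGL}(d,\mathbb{C})$. We write $\rho(S)$ for the least real number such that $|X| \leq \rho(S)^{d-1}$ whenever $S \leq X \leq {\rm Aut}(S)$ and $X$ embeds in ${\rm PGL}(d,\mathbb{C})$. Thus
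$$\rho(S) \leq |{\rm Aut}(S)|^{\frac{1}{d(S)-1}} \leq |{\rm Aut}(S)|.$$

\medskip
\noindent {\bf Lemma 5.2:} \emph{If $S \leq {\rm PGL}(d,\mathbb{C})$ is non-Abelian simple, and $P$ is a $p$-subgroup of $S$, then $|P| \leq 26^{d-1}$.}

\medskip
\noindent {\bf Proof:} The preimage of $S$ in ${\rm SL}(d,\mathbb{C})$ is finite, so we may take it to be unitary. For $g \in S$, let $\ell(g)$ be the minimum of the operator norm $\|u-1\|$ over all unitary $u$ representing $g$. This function is constant on conjugacy classes and vanishes only at $1$. For unitary $u$ and $v$,
$$\|u^{-1}v^{-1}uv - 1\| = \|(u-1)(v-1)-(v-1)(u-1)\| \leq 2\|u-1\|\,\|v-1\|,$$
so $\ell([g,h]) \leq 2\ell(g)\ell(h)$. Choose $g \neq 1$ with $\ell(g)$ minimal. If $\ell(g) < \frac{1}{2}$, then any two conjugates of $g$ commute, by minimality. This is impossible, since these conjugates generate $S$. Hence $\ell \geq \frac{1}{2}$ on $S \setminus \{1\}$.

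\medskip
The preimage of $P$ in ${\rm SL}(d,\mathbb{C})$ is nilpotent, so it consists of monomial matrices in a suitable basis. Let $T \lhd P$ consist of the elements with diagonal representatives. Then $P/T$ is a $p$-subgroup of ${\rm Sym}_{d}$, so that $[P:T] \leq p^{\frac{d-1}{p-1}} \leq 2^{d-1}$.

Each element of $T$ has a unique representative ${\rm diag}(1,\lambda_{2},\ldots,\lambda_{d})$, which is a unitary operator. Cut the unit circle into $13$ equal arcs. If two elements of $T$ have their entries $\lambda_{j}$ in the same arc for every $j$, then their quotient has $\ell \leq 2\pi/13 < \frac{1}{2}$, so they are equal. Thus $|T| \leq 13^{d-1}$. $\Box$

\medskip
\noindent {\bf Proposition 5.3:} \emph{The invariant $\rho$ is bounded on the non-Abelian simple groups which are not alternating.}

\medskip
\noindent {\bf Proof:} By the Classification, we may discard finitely many groups and suppose that $S$ is of Lie type, in characteristic $p$ say. Let $P$ be a Sylow $p$-subgroup. By the standard order formulae [7, Sections 2.2 and 2.5], the group of inner-diagonal automorphisms of $S$ has order less than $|P|^{3}$, and has index at most $|P|$ in ${\rm Aut}(S)$. (For an untwisted group over $\mathbb{F}_{q}$ with $N$ positive roots and rank $l \leq N$, its order is less than $q^{2N+l}$, while $|P| = q^{N}$.) So $|{\rm Aut}(S)| \leq |P|^{4}$, and Lemma 5.2 gives $\rho(S) \leq 26^{4}$. $\Box$

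\section{Explicit bounds for the alternating, sporadic and Lie type groups}

\noindent {\bf Proposition 6.1:} \emph{For $5 \leq k \leq m$, we have $\rho({\rm Alt}_{k}) \leq c_{m}$.}

\medskip
\noindent {\bf Proof:} By Schur [16], $d({\rm Alt}_{k})$ is $2,3,4$ for $k = 5,6,7$, and is $k-1$ for $k \geq 8$. For $k \geq 8$, apply Lemma 3.2. For $k = 6,7$, the automorphism groups have orders $1440 < 60^{2}$ and $5040 < 60^{3}$.

For $k = 5$, we have $|{\rm Alt}_{5}| = 60$ and $|{\rm Sym}_{5}| < 60^{2}$, so it suffices to see that ${\rm Sym}_{5}$ does not embed in ${\rm PGL}(2,\mathbb{C})$. A $5$-cycle is conjugate to its square in ${\rm Sym}_{5}$. An element of order $5$ in ${\rm PGL}(2,\mathbb{C})$ is not, as the ratio of its eigenvalues shows. $\Box$

\medskip
\noindent {\bf Proposition 6.2:} \emph{If the non-Abelian simple group $S$ is not isomorphic to an alternating group, then $|{\rm Aut}(S)| \leq 60^{d(S)-1}$. Hence $\rho(S) \leq 60$.}

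\medskip
\noindent {\bf Proof:} Suppose first that $S$ is sporadic, or is one of
$${\rm PSL}(3,4),\ {\rm PSL}(4,3),\ {\rm PSU}(4,3),\ {\rm PSp}(6,2),\ {\rm P\Omega}(7,3),\ {\rm P\Omega}^{+}(8,2),$$
$$G_{2}(3),\ G_{2}(4),\ F_{4}(2),\ {}^{2}B_{2}(8),\ {}^{2}F_{4}(2)^{\prime}.$$
The following facts are read from [5] and [9]. In all these cases, $|{\rm Aut}(S)|$ is at most the order of the Monster, which is less than $60^{31}$. When $d(S) < 32$, it is at most $|Co_{1}| < 60^{11}$. When $d(S) < 12$, either $S = {\rm P\Omega}^{+}(8,2)$, with $d(S) = 8$ and $|{\rm Aut}(S)| < 60^{6}$, or $S$ is one of
$$M_{11},\ M_{12},\ M_{22},\ J_{2},\ {\rm PSL}(3,4),\ {\rm PSU}(4,3),\ {\rm PSp}(6,2),$$
with $d(S) \geq 6$ and $|{\rm Aut}(S)| < 60^{5}$. So the result holds for these groups.

\medskip
We regard ${\rm PSL}(3,2)$, ${\rm PSU}(4,2)$, $G_{2}(2)^{\prime}$ and ${}^{2}G_{2}(3)^{\prime}$ as ${\rm PSL}(2,7)$, ${\rm PSp}(4,3)$, ${\rm PSU}(3,3)$ and ${\rm PSL}(2,8)$ respectively. By the Classification, every remaining $S$ appears in the table below. The second column is the lower bound of Landazuri and Seitz [12], in the form given in [11, Table 5.3.A], with a few entries weakened so that rows can be merged. All the exceptions to these bounds have already been removed. By the order formulae, the inner-diagonal group of $S$ has order less than $q^{D}$. Its index in ${\rm Aut}(S)$ is at most $q$, or at most $q^{3}$ for the types $D_{4}$ and ${}^{3}D_{4}$.

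\begin{center}
\begin{tabular}{l|l|c|c}
$S$ & $d(S) \geq$ & $D$ & $r$ \\ \hline
${\rm PSL}(2,q)$ & $(q-1)/2$ & $3$ & $1$ \\
${\rm PSL}(r+1,q)$, ${\rm PSU}(r+1,q)$, $r \geq 2$ & $q(q^{r}-1)/(q+1)$ & $r^{2}+2r$ & $r$ \\
${\rm PSp}(2r,q)$, $r \geq 2$, $q$ odd & $(q^{r}-1)/2$ & $2r^{2}+r$ & $r$ \\
${\rm PSp}(2r,q)$, $r \geq 2$, $q$ even & $q^{r-1}(q^{r-1}-1)(q-1)/2$ & $2r^{2}+r$ & $r$ \\
${\rm P\Omega}(2r+1,q)$, $r \geq 3$, $q$ odd & $q^{r-1}(q^{r-1}-1)$ & $2r^{2}+r$ & $r$ \\
${\rm P\Omega}^{\pm}(2r,q)$, $r \geq 4$ & $q^{r-2}(q^{r-1}-1)$ & $2r^{2}-r$ & $r$ \\
${}^{2}G_{2}(q)$ & $q(q-1)$ & $7$ & $2$ \\
$G_{2}(q)$ & $q(q^{2}-1)$ & $14$ & $3$ \\
${}^{3}D_{4}(q)$, ${}^{2}F_{4}(q)$ & $q^{3}(q^{2}-1)$ & $28$ & $4$ \\
$F_{4}(q)$ & $q^{6}(q^{2}-1)$ & $52$ & $5$ \\
$E_{6}(q)$, ${}^{2}E_{6}(q)$ & $q^{9}(q^{2}-1)$ & $78$ & $6$ \\
$E_{7}(q)$ & $q^{15}(q^{2}-1)$ & $133$ & $8$ \\
$E_{8}(q)$ & $q^{27}(q^{2}-1)$ & $248$ & $11$ \\
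${}^{2}B_{2}(q)$, $q \geq 32$ & $4(q-1)$ & $5$ & --
\end{tabular}
\end{center}

For the Suzuki groups in the last row, $|{\rm Aut}(S)| \leq q^{6} \leq 64^{q-1} \leq 8^{d(S)-1}$. In every other row, $r$ has been chosen so that $S$ obeys the estimates which hold for ${\rm PSp}(2r,q)$ in odd characteristic:
$$d(S) \geq \frac{q^{r}-1}{2}, \qquad |{\rm Aut}(S)| \leq q^{2r^{2}+r+1}.$$
It is therefore enough to show that
$$h(q,r) = \frac{(2r^{2}+r+1)\log q}{q^{r}-3} \leq \frac{\log 60}{2}.$$
The groups with $r = 1$ and $q \leq 5$, and those with $q = 2$ and $r \leq 3$, are not simple, or are alternating, or have been removed above. So $(q,r)$ is, coordinate by coordinate, at least one of $(7,1)$, $(3,2)$, $(2,4)$.

Now $h$ decreases with $q$, because $(\log x)/(x-3)$ decreases for $x > 3$. It also decreases with $r$ for $r \geq 2$, since raising $r$ by $1$ at most doubles the numerator and more than doubles the denominator. Thus $h(q,r)$ is at most $h(7,1)$ if $r = 1$, at most $h(3,2)$ if $r \geq 2$ and $q \geq 3$, and at most $h(2,4)$ if $q = 2$. At these three points the required inequality reads
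$$7^{4} \leq 60^{2}, \qquad 3^{11} \leq 60^{3}, \qquad 2^{37} \leq 60^{13/2},$$
and each of these is true. $\Box$

\section{Completion of the proof of Theorem 1.2}

Fix a real number $c \geq 32$. Call a group \emph{$c$-bounded} if $\rho(S) \leq c$ for each of its non-Abelian composition factors $S$. This property is normally hereditary. Lemma 7.1 and Proposition 7.2 do not depend on the Classification.

\medskip
Let $H \leq {\rm GL}(V)$ be \emph{primitive}, meaning that $V$ is not a direct sum of two or more non-zero subspaces permuted by $H$. If $N \lhd H$, then $H$ permutes the homogeneous components of $V$ as an $N$-module, so there is only one. The linear span of $N$ in ${\rm End}(V)$ is therefore a full matrix algebra, whose degree we denote by $e(N)$. Note that $e(N) \leq \dim V$, and that $Z(N)$ is exactly the group of scalars in $N$.

\medskip
\noindent {\bf Lemma 7.1:} \emph{If $H$ is primitive and $N \lhd H$ is $c$-bounded, then $[N:Z(N)] \leq c^{e(N)-1}$.}

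\medskip
\noindent {\bf Proof:} We use induction on $|N|$, and may assume that $N$ is not scalar. Let $M$ be minimal among the non-scalar normal subgroups of $H$ contained in $N$. Then $M$ is non-Abelian, and $M/Z(M)$ is a chief factor of $H$. Put $e = e(M)$ and $C = C_{N}(M)$. Then $C \lhd H$, $C < N$, and $Z(C) = Z(N)$.

The spans of $M$ and $C$ are commuting full matrix algebras, so they generate a copy of their tensor product inside the span of $N$. Hence
$$e(N)-1 \geq e \cdot e(C) - 1 \geq (e-1) + (e(C)-1).$$
By induction $[C:Z(N)] \leq c^{e(C)-1}$, so it suffices to show that $Y = N/C$ has order at most $c^{e-1}$. Now $Y$ is a group of automorphisms of $M$ which fixes $Z(M)$ elementwise. If $M/Z(M)$ is Abelian, then Corollary 4.2 b) finishes the proof.

\medskip
Otherwise $M/Z(M) \cong S^{t}$, where $S$ is a non-Abelian composition factor of $N$. Then $M = Z(M)L_{1} \cdots L_{t}$, where the components $L_{i}$ are perfect, satisfy $L_{i}/Z(L_{i}) \cong S$, commute with each other, and are transitively permuted by $H$. The centre of the span of $L_{i}$ is central in the span of $M$, so it consists of scalars. These $t$ spans are therefore commuting full matrix algebras, of a common degree $d \geq 2$, and $e = d^{t}$.

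Let $X_{i}$ be the group of automorphisms of $L_{i}$ induced by $N_{H}(L_{i})$. As $L_{i}$ is perfect, $X_{i}$ acts faithfully on $L_{i}/Z(L_{i})$, so $S \leq X_{i} \leq {\rm Aut}(S)$. Also $X_{i}$ acts faithfully on the span of $L_{i}$, and the automorphism group of that algebra is ${\rm PGL}(d,\mathbb{C})$. So $|X_{i}| \leq \rho(S)^{d-1} \leq c^{d-1}$.

The subgroup of $Y$ which normalizes every $L_{i}$ has index at most $t!$, and embeds in $X_{1} \times \cdots \times X_{t}$. By Lemma 4.1 b),
$$|Y| \leq t!\,c^{t(d-1)} \leq c^{e-1}. \qquad \Box$$

\medskip
\noindent {\bf Proposition 7.2:} \emph{Let $G$ be $c$-bounded.}

\medskip
\noindent a) \emph{If $G \leq {\rm Sym}_{n}$, then $|G| \leq c^{n-1}$.}

\medskip
\noindent b) \emph{If $G \leq {\rm GL}(n,\mathbb{C})$, then $G$ has an Abelian normal subgroup of index at most $c^{n-1}$.}

\medskip
\noindent {\bf Proof:} Both parts are clear for $n = 1$. Let $n > 1$ and assume both parts in smaller degrees.

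\medskip
\noindent a) We may suppose that $G \neq 1$. If $G$ is intransitive or imprimitive, then it preserves a partition into $s$ parts of sizes $n_{1},\ldots,n_{s}$, with $1 < s < n$. Let $K$ be the kernel of its action on the set of parts. The group $G/K$, and the groups induced by $K$ on the parts, are $c$-bounded. Hence
$$|G| \leq c^{s-1}\prod_{i=1}^{s} c^{n_{i}-1} = c^{n-1}.$$
If $G$ is primitive and has a non-trivial Abelian normal subgroup, use Corollary 4.2 a). If it has no such subgroup, apply b) to its faithful action on the vectors in $\mathbb{C}^{n}$ with coordinate sum zero. This gives $|G| \leq c^{n-2}$.

\medskip
\noindent b) Write $\mathbb{C}^{n} = V_{1} \oplus \cdots \oplus V_{s}$, where the $V_{i}$ are non-zero subspaces permuted by $G$ (not necessarily transitively), and $s \geq 1$ is as large as possible. The group $H_{i}$ induced on $V_{i}$ by its stabilizer is primitive. For if $H_{i}$ permuted the summands of a proper decomposition of $V_{i}$, we could carry that decomposition along the $G$-orbit of $V_{i}$ and increase $s$.

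Let $K$ be the kernel of the action of $G$ on $\{V_{1},\ldots,V_{s}\}$. Let $A$ consist of those elements of $K$ which are scalar on every $V_{i}$. Then $A$ is an Abelian normal subgroup of $G$. Part a), now known in all degrees up to $n$, gives $[G:K] \leq c^{s-1}$.

The group $K_{i}$ induced by $K$ on $V_{i}$ is a $c$-bounded normal subgroup of $H_{i}$, and $K/A$ embeds in the direct product of the groups $K_{i}/Z(K_{i})$. By Lemma 7.1,
$$[G:A] \leq c^{s-1}\prod_{i=1}^{s} c^{\dim V_{i}-1} = c^{n-1}. \qquad \Box$$

\medskip
\noindent {\bf Proof of Theorem 1.2:} Proposition 3.1 gives the lower bound in ii), and covers the case where infinitely many alternating groups have ${\bf Q}$.

Suppose that $m$ is maximal such that ${\rm Alt}_{m}$ has ${\bf Q}$. Any alternating composition factor of a group with ${\bf Q}$ then has degree at most $m$. By Proposition 5.3, there is a $c \geq 32$ such that all groups with ${\bf Q}$ are $c$-bounded. Proposition 7.2 gives $\beta({\bf Q}) \leq c$ and $\alpha({\bf Q}) \leq \gamma({\bf Q}) \leq c$, which proves finiteness. By Propositions 6.1 and 6.2 we may take $c = c_{m}$, which gives the upper bounds in i) and ii). $\Box$

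\section{References}

\noindent [1] Babai, L., Cameron, P.J. and P\'alfy, P.P., \emph{On the orders of primitive groups with restricted nonabelian composition factors}, J. Algebra, 79, (1982), 161--168.

\medskip
\noindent [2] Blichfeldt, H.F., \emph{Finite Collineation Groups}, University of Chicago Press, (1917).

\medskip
\noindent [3] Collins, M.J., \emph{On Jordan's theorem for complex linear groups}, J. Group Theory, 10, (2007), 411--423.

\medskip
\noindent [4] Collins, M.J., \emph{Bounds for finite primitive complex linear groups}, J. Algebra, 319, (2008), 759--776.

\medskip
\noindent [5] Conway, J.H., Curtis, R.T., Norton, S.P., Parker, R.A. and Wilson, R.A., \emph{Atlas of Finite Groups}, Clarendon Press, Oxford, (1985).

\medskip
\noindent [6] Coulembier, K., Etingof, P. and Ostrik, V., \emph{Asymptotic properties of tensor powers in symmetric tensor categories}, arXiv:2301.09804.

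\medskip
\noindent [7] Gorenstein, D., Lyons, R. and Solomon, R., \emph{The Classification of the Finite Simple Groups, Number 3}, American Mathematical Society, (1998).

\medskip
\noindent [8] Isaacs, I.M., \emph{Character Theory of Finite Groups}, Academic Press, (1976).

\medskip
\noindent [9] Jansen, C., \emph{The minimal degrees of faithful representations of the sporadic simple groups and their covering groups}, LMS J. Comput. Math., 8, (2005), 122--144.

\medskip
\noindent [10] Jezernik, U., \emph{Representation and abelianization growth, particularly along expanding sequences}, arXiv:2610.37399.

\medskip
\noindent [11] Kleidman, P. and Liebeck, M., \emph{The Subgroup Structure of the Finite Classical Groups}, LMS Lecture Note Series 129, Cambridge University Press, (1990).

\medskip
\noindent [12] Landazuri, V. and Seitz, G.M., \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra, 32, (1974), 418--443.

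\medskip
\noindent [13] Mar\'oti, A., \emph{On the orders of primitive groups}, J. Algebra, 258, (2002), 631--640.

\medskip
\noindent [14] M\"uller, P., \emph{A note about Jordan's bound on the size of finite linear groups}, arXiv:2603.15813.

\medskip
\noindent [15] Robinson, G.R., \emph{Bounding the order of complex linear groups and permutation groups with selected composition factors}, arXiv:2303.06011.

\medskip
\noindent [16] Schur, I., \emph{\"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen}, J. Reine Angew. Math., 139, (1911), 155--250.

\medskip
\noindent [17] Weisfeiler, B., \emph{Post-classification version of Jordan's theorem on finite linear groups}, Proc. Nat. Acad. Sci. U.S.A., 81, (1984), 5278--5279.

\end{document}
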